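\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\JT}{\mathring R_\lambda}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\ux}{{\underline x}}
\newcommand{\uy}{{\underline y}}
\newcommand{\uw}{{\underline w}}
\newcommand{\uu}{{\underline u}}
\newcommand{\sm}{\setminus}
\newcommand{\Std}{\operatorname{Std}}

\title[BGG resolutions and nil-Koszulity from a cube]{BGG resolutions and nil-Koszulity from a cube:\\ a short proof for the Jacobi--Trudi algebra}
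\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou categorified the Jacobi--Trudi formula by a BGG resolution over a nil-Koszul quasi-hereditary quotient of a cyclotomic KLR algebra, and proved parallel statements for cyclotomic Soergel calculus. We give a short elementary proof which treats the two algebras alike. On the KLR side, the Koszul subalgebra comes from the Boolean lattice on the boxes of the partition below its first row. One lemma about a commutative cube then yields nil-Koszulity, the resolution, and its differentials with their signs. We use no category $\mathcal O$, no spectral sequence, and no equivalence between KLR algebras and Soergel calculus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a partition $\lambda\vdash n$ with $N$ rows, the Jacobi--Trudi formula reads
\[
s_\lambda=\det(h_{\lambda_i-i+j})=\sum_{w\in S_N}(-1)^{\ell(w)}h_{w\circ\lambda},\qquad (w\circ\lambda)_m=\lambda_{w^{-1}(m)}-w^{-1}(m)+m .
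\]
Here $s_\lambda$ is the Frobenius character of the Specht module $\Sigma_\lambda$, and $h_\mu$ is that of the permutation module $E_\mu$. Zhou \cite{Zh} realized this sum as the Euler characteristic of a BGG resolution over a quasi-hereditary algebra $\JT$, the \emph{Jacobi--Trudi algebra}, and traced the resolution to a Koszul subalgebra of $\JT$. The proof reaches that subalgebra by way of category $\mathcal O$ and Soergel calculus. We show that it can be read off from the columns of $\lambda$, and that the whole theorem then follows quickly.

\subsection{Main results}
In both algebras below, each cell is labelled by an element $w$ of a Coxeter group, which comes with a preferred reduced word $\uw$. If $w$ covers $u$ in the Bruhat order, then deleting one letter of $\uw$, say the $j$th, leaves a word $\uw\sm j$ for $u$. Put
\begin{equation}\label{eq:sign}
\epsilon(w,u)=(-1)^{j-1}\prod(-1)^{m-1}.
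\end{equation}
The product runs over a sequence of braid moves from $\uw\sm j$ to $\uu$, and $m$ is the length of the move. We will see that the choice of sequence does not matter.

\begin{thmA}
Let $\lambda\vdash n$ have $N$ rows.
\begin{enumerate}
\item The quotient $\JT$ of a cyclotomic KLR algebra of type $A_\infty$ is graded cellular, quasi-hereditary and nil-Koszul. Its cells are labelled by a Bruhat interval $W_\lambda=[1,w_\lambda]$ in $S_N$.
\item Its dominant simple module has a resolution by cell modules
\[
0\to\Delta_{w_\lambda}\to\cdots\to\bigoplus_{w\in W_\lambda,\ \ell(w)=k}\Delta_w\to\cdots\to\Delta_1\to L_1\to0 .
\]
For $u\lessdot w$, the component $\Delta_w\to\Delta_u$ is right multiplication by $\epsilon(w,u)(-1)^{\nu}\psi_u^w$. Here the KLR diagram $\psi_u^w$ carries the end of one row to the end of another, and $\nu$ counts its crossings of equal colours.
\item Restriction along the Brundan--Kleshchev map $\C S_n\to\JT$ sends $L_1$ to $\Sigma_\lambda$ and $\Delta_w$ to $E_{w\circ\lambda}$. The Euler characteristic of the restricted resolution is the Jacobi--Trudi formula.
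\item Let $\CS$ be the cell ideal of a cyclotomic Soergel calculus attached to any lower ideal $I$ in any Coxeter group. Then $L_1$ has a resolution with $k$th term $\bigoplus_{w\in I,\ \ell(w)=k}\Delta_w$. The component $\Delta_w\to\Delta_u$ is right multiplication by $\epsilon(w,u)$ times a lollipop, composed with a rex move if $\uw\sm j\neq\uu$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Both $\JT$ and $\CS$ are nil-Koszul. For $\CS$ the nilalgebra is generated by the lollipops. For $\JT$ it is the incidence algebra of a Boolean lattice, together with the remaining idempotents. In both cases the resolution above is $\bigoplus_w\Delta_w\otimes e^w\mathcal K(L_1)$, where $\mathcal K$ is Koszul duality for the opposite nilalgebra, and its differential comes from the comultiplication, as in \eqref{eq:koszul}.
\end{thmB}

These are Theorems A and B of \cite{Zh}. Our nilalgebra for $\JT$ differs from the one constructed there.

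\subsection{History}
Resolutions that lift the Jacobi--Trudi formula go back to Zelevinsky \cite{Ze} and Akin \cite{Ak}; see also Arakawa--Suzuki \cite{AS}. They were derived from the classical BGG resolution. Renard \cite{Re} recently gave a direct proof of the analogue for ladder representations of $p$-adic $\mathrm{GL}_n$. Quotients of KLR algebras that include $\JT$ were given cellular bases in \cite{BCHM} and were related to Soergel calculus in \cite{BCH}. Resolutions for KLR algebras appear in \cite{BNS}. Bowman, Hazi and Norton \cite{BHN} gave an elementary proof of the Soergel resolution by means of restriction functors, and they also treat parabolic quotients and odd characteristic, which we do not.

None of these papers treats nil-Koszulity, and we know of no proof of Theorems A and B other than Zhou's. That proof constructs $\JT$ using a second family of cellular bases, and compares it with category $\mathcal O$ through the Arakawa--Suzuki functor. It obtains exactness from a spectral sequence for stratified $\infty$-categories, and it transports the nilalgebra and the differentials to $\JT$ along the isomorphism of \cite{BCH}. All four steps are avoided here.

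\subsection{Methodology}
We isolate three properties, which we call a \emph{lollipop system}, and check them directly in each algebra. They imply that a certain cube computes the homology of cell modules (Lemma \ref{lem:cube}), and the rest is formal. Our outside inputs are the basis theorems for KLR algebras \cite{KL,HM} and Soergel calculus \cite{EW}, the Brundan--Kleshchev isomorphism \cite{BK}, Young's seminormal form, and standard facts on Coxeter groups \cite{BB}.

Several ideas are borrowed. From \cite[\S6.4]{Zh} we take the lollipop subalgebra, the proof that its monomials are independent, and the idea that the lollipops along a reduced word form a regular sequence. Lemma \ref{lem:cube} is a short form of that idea. The diagrams $\psi_u^w$ and the sign $(-1)^\nu$ are from \cite[\S7.4]{Zh}. Our particles are the lattice paths of Gessel--Viennot \cite{GV}, and reading tableaux as subexpressions is the point of view of \cite{BCH}. Proposition \ref{prop:basis} uses the intertwiners of \cite{KKK}. That concentrated homology forces a BGG resolution is a known principle \cite{BH,Dh}, and the sign rule for braid moves appears in \cite{BCL,GP}. What we add is the Boolean nilalgebra inside KLR, the direct arguments in Sections \ref{sec:JT}, \ref{sec:JTlol} and \ref{sec:KLRmaps}, and the elementary derivation of the differentials in Section \ref{sec:BGG}.

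\subsection{Outline}
Section \ref{sec:KLR} recalls KLR algebras and Section \ref{sec:JT} constructs $\JT$. Section \ref{sec:nil} defines lollipop systems and shows that they imply nil-Koszulity. Sections \ref{sec:JTlol} and \ref{sec:Soergel} supply such systems for $\JT$ and $\CS$. Section \ref{sec:BGG} builds the resolutions and computes their differentials.

\subsection{Conventions}
We work over $\C$. Diagrams are read upwards, $ab$ means $a$ on top of $b$, and $\dagger$ turns a diagram upside down.

Let $(W,S)$ be a Coxeter system. A \emph{word} $\ux$ is a finite sequence of letters from an alphabet in which each letter is labelled by an element of $S$. Thus a word has a product in $W$, and may or may not be reduced. We write $\ux\sm j$ or $\ux\sm K$ for the result of deleting one letter or a set of letters. A \emph{subexpression} $\ba$ marks each letter by $0$ or $1$, and its product is that of the letters marked $1$. A letter with label $s$ is of \emph{type $U_0$} if it is marked $0$ and $us>u$, where $u$ is the product of the earlier letters marked $1$. Deleting a letter marked $0$ changes neither the product nor the types of the other letters. If $\ux$ is reduced with product $w$ and $u\lessdot w$, then exactly one subexpression has product $u$, and it has a single zero.

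\section{Recollections on KLR}\label{sec:KLR}

\subsection{Defining KLR}
Fix $\lambda$ and an integer $\delta$. The box $(r,k)$ has content $\delta+k-r$, and we put $\kappa_m=\delta-m+1$ for $1\le m\le N$. A \emph{colour sequence} $\bi=(i_1,\dots,i_n)$ is an ordering of the multiset of contents of $\lambda$. Two colours are \emph{close} if they differ by at most $1$, and \emph{distant} otherwise.

The KLR algebra $R$ is generated by idempotents $e(\bi)$, dots $y_k$ and crossings $\psi_r$, with the conventions of \cite{BK}. Dots slide through crossings, double crossings cancel, and the braid relation holds, except in the following cases:
\begin{align}
\psi_ry_{r+1}-y_r\psi_r=y_{r+1}\psi_r-\psi_ry_r=1,\quad \psi_r^2&=0&&\text{on colours }(c,c),\notag\\
\psi_r^2&=\pm(y_{r+1}-y_r)&&\text{on colours }(c,c\pm1),\notag\\
\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1}&=\pm1&&\text{on colours }(c,c\pm1,c).\label{eq:braid}
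\end{align}
Dots have degree $2$. Crossings of equal, adjacent and distant colours have degrees $-2$, $1$ and $0$. Call a dotless diagram \emph{tight} if no two close strands cross more than once.

\begin{lemma}\label{lem:tight}
Modulo diagrams with fewer close crossings, dots slide freely, a dotless diagram that is not tight is zero, and a tight diagram depends only on its colours and its permutation. The last statement holds exactly if no two strands of equal colour cross.
\end{lemma}
\begin{proof}
Every correction term above loses close crossings. Apply braid moves and cancel distant double crossings. These moves preserve the number of times each pair of close strands crosses. By the word property of $S_n$, they lead from a tight diagram to any chosen reduced diagram of its permutation, and from any other diagram to one containing a close double crossing. The correction in \eqref{eq:braid} occurs only when equal colours cross.
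\end{proof}

So there is a well-defined tight diagram $\psi(\bj,\bi)$ from $\bi$ to $\bj$ in which equal colours do not cross. Dots slide through it, and $\psi(\mathbf k,\bj)\psi(\bj,\bi)=\psi(\mathbf k,\bi)$ whenever the left side is tight.

\subsection{Cyclotomic KLR and its cellular basis}
The cyclotomic quotient $R^\omega$ imposes $y_1e(\bi)=0$ if $i_1\in\{\kappa_1,\dots,\kappa_N\}$, and $e(\bi)=0$ otherwise. Consider the $N$-multipartitions $\mu$ with the same contents as $\lambda$, where the box $(r,k)$ of the $m$th component has content $\kappa_m+k-r$. Let $t^\mu$ be the tableau filled in row by row, and let $e^\mu$ be the idempotent of its content sequence. For a standard tableau $t$, let $\psi_t$ be a reduced diagram taking $t^\mu$ to $t$. Put $y^\mu=\prod_k y_k^{d_k}$, where $d_k$ counts the addable boxes of $t^\mu|_{\le k}$ that lie below the box of $k$ and have the same content.

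\begin{theorem}[\cite{HM}]\label{thm:HM}
The elements $\psi_se^\mu y^\mu\psi_t^\dagger$, with $s,t$ standard of the same shape $\mu$, form a basis of $R^\omega$.
\end{theorem}

\subsection{The map from $\C S_n$}
The degenerate affine Hecke algebra is $\C S_n\otimes\C[x_1,\dots,x_n]$ as a vector space. By \cite{BK}, $R^\omega$ is isomorphic to the block, with the contents of $\lambda$, of its quotient by $\prod_m(x_1-\kappa_m)$. The isomorphism satisfies
\begin{equation}\label{eq:BK}
x_ke(\bi)=(i_k+y_k)e(\bi),\qquad s_re(\bi)=(\psi_rq_r-p_r)e(\bi).
\end{equation}
Here $p_r$ and $q_r$ are power series in the nilpotent dots, and $p_r$ has constant term $-1$ when $i_{r+1}=i_r+1$. This gives a map from $\C S_n$ to every quotient of $R^\omega$.

\section{The Jacobi--Trudi algebra}\label{sec:JT}

\subsection{A combinatorial game}
Place particles $1,\dots,N$ on the sites $\kappa_1>\dots>\kappa_N$ of $\mathbb Z$. A \emph{play} is a sequence $t=(t_1,\dots,t_n)$ of particles. At time $k$ the particle $t_k$ steps from its site $c$ to $c+1$, and this step has colour $c$. We require the colours to form a colour sequence $\bi(t)$. Equivalently, the particles finish on the sites $\beta_r=\kappa_r+\lambda_r$ in some order.

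The play has \emph{shape} $w\in S_N$ if particle $w(r)$ finishes on $\beta_r$ for every $r$. Particle $m$ then makes $(w\circ\lambda)_m$ steps and finishes on $\beta^w_m=\beta_{w^{-1}(m)}$. Let $W_\lambda$ be the set of $w$ for which $w\circ\lambda$ has no negative part, and let $\Std(w)$ be the set of plays of shape $w$.

Record in the $m$th component the times at which particle $m$ moves. This identifies plays with the standard tableaux of the \emph{one-row} multipartitions, those with at most one row in each component. The row-reading tableau $t^w$ of shape $w$ moves particle $1$ to its finish, then particle $2$, and so on. Put $\bi^w=\bi(t^w)$ and $e^w=e(\bi^w)$.

A colour sequence is \emph{playable} if it comes from a play. The number of particles on each site at each time then depends only on the sequence. A \emph{collision} is a step onto an occupied site. A playable sequence is \emph{mild} if no site ever holds three particles.

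We name the steps of colour $c$, in order, by the boxes of $\lambda$ of content $c$, from northwest to southeast. A box in the first row is the first arrival at an initially empty site. So the collisions form a subset of
\[
B=\{\text{boxes of $\lambda$ below the first row}\}.
\]
Label the box $(r,k)\in B$ by $s_{r-1}$. Order $B$ by columns from left to right, and from bottom to top within a column. Every subset $J\subseteq B$ is now a word.

\begin{lemma}\label{lem:mild}
Two mild sequences with the same collisions differ by interchanges of neighbouring distant colours. These interchanges match their plays, preserving the shape and the particle that performs each box.
\end{lemma}
\begin{proof}
Let $n_c\in\{0,1\}$ be the initial number of particles on the site $c$. The steps of colour $c-1$ are the arrivals at $c$, and those of colour $c$ are the departures. In a mild sequence, the $m$th arrival follows exactly $n_c+m-2$ departures if it is a collision, and $n_c+m-1$ otherwise. So the collisions determine the relative order of any two close steps, which gives the first claim. Consecutive distant steps are made by different particles and can be interchanged.
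\end{proof}

Given $J\subseteq B$, glue each $\gamma\in J$ to the box $\gamma^\uparrow$ above it. This divides each column into vertical strips. Read the columns from left to right, the strips of a column from top to bottom, and each strip from bottom to top. Let $\bj_J$ be the resulting sequence of contents.

\begin{lemma}\label{lem:columns}
The sequence $\bj_J$ is mild, with set of collisions $J$. Its plays correspond bijectively to the subexpressions $\ba$ of $J$, and the shape of a play is the product of $\ba$. If $\gamma$ has type $U_0$, then $\ba$ and $\ba\sm\gamma$ assign the same particle to each box, and the particle performing $\gamma^\uparrow$ has a smaller number than the one performing $\gamma$.
\end{lemma}
\begin{proof}
Before column $k$ is read, the $r$th highest particle is on the site $\kappa_r+\min(k-1,\lambda_r)$. Consider a strip in this column. Each of its boxes $\gamma=(r,k)$ other than the top one brings the $r$th highest particle onto the site of the $(r-1)$th. The next box $\gamma^\uparrow$ moves one of these two onwards. The top box of the strip moves a particle onto an empty site.

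Mark $\gamma$ by $1$ if the newcomer moves on, and by $0$ if the resident does. Let $u(r)$ denote the $r$th highest particle. A mark $1$ replaces $u$ by $us_{r-1}$, and a mark $0$ leaves $u$ unchanged. Labels in different strips of a column commute, so the order of these strips affects neither products nor types.

If $\gamma$ is marked $0$, the resident performs $\gamma^\uparrow$, just as it does when $\gamma$ is deleted from $J$. Finally, $us_{r-1}>u$ says that $u(r-1)<u(r)$, that is, the resident has the smaller number.
\end{proof}

\begin{lemma}\label{lem:rows}
For $w\in W_\lambda$, the sequence $\bi^w$ is mild, and its set of collisions $J(w)$ is a reduced word for $w$. Every play with colours $\bi^w$ has shape $u\le w$, and $t^w$ is the only one of shape $w$. The set $W_\lambda$ is a Bruhat interval $[1,w_\lambda]$.
\end{lemma}
\begin{proof}
In $t^w$, particle $m$ meets, one at a time, the particles $m'<m$ with $\beta^w_{m'}<\beta^w_m$. So $\bi^w$ is mild and has $\ell(w)$ collisions. By Lemmas \ref{lem:mild} and \ref{lem:columns}, its plays correspond to the subexpressions of $J(w)$. One of these has product $w$, so $J(w)$ is reduced with product $w$. The second claim follows.

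We also see that $W_\lambda$ is the set of products of subexpressions of $B$. Such a set is a lower interval by induction on the length of the word, since $[1,v]\cup[1,v]s=[1,\max(v,vs)]$.
\end{proof}

\begin{example}
For $\lambda=(2,2,2)$ and $\delta=3$, the word $B$ has labels $s_2s_1s_2s_1$. The longest element $w$ has $\bi^w=(2,3,1,2,3,4)$. Its collisions are the boxes $(2,1),(3,2),(2,2)$, which spell $s_1s_2s_1$.
\end{example}

\subsection{Taking a quotient}
Define $\JT$ as the quotient of $R^\omega$ by the relations
\begin{equation}\label{eq:JT}
y_ke(\bi)=0\qquad\text{whenever }i_k\in\{\kappa_1,\dots,\kappa_N\}\text{ and }i_k<i_1,\dots,i_{k-1}.
\end{equation}
The last sentence of the next proposition shows that this is the algebra of \cite[\S3.3]{Zh}.

\begin{proposition}\label{prop:basis}
The elements $\psi_se^w\psi_t^\dagger$, with $w\in W_\lambda$ and $s,t\in\Std(w)$, form a basis of $\JT$. The kernel of $R^\omega\to\JT$ is spanned by the basis elements of Theorem \ref{thm:HM} whose shape is not one-row.
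\end{proposition}
\begin{proof}
If $\mu$ is one-row, then $y^\mu=1$. Otherwise let $m$ be the first component with a second row, and let $k$ be the first entry of that row in $t^\mu$. Its content $\kappa_m-1$ occurs in $\lambda$, so $m<N$ and this content is $\kappa_{m+1}$. All earlier contents are larger. The first box of component $m+1$ is addable with the same content, so $y_k$ divides $y^\mu$. Hence $e^\mu y^\mu=0$ in $\JT$. The stated elements therefore span, and both claims will follow once we show that $\dim\JT\ge D:=\sum_w|\Std(w)|^2$.

The rows of $t^w$ define a parabolic subalgebra of $R$. It has a one-dimensional ungraded module on which $e^w$ acts by $1$, crossings act by $0$, and the dots of the $m$th row act by $m$. Let $M_w$ be the induced $R$-module. By the basis theorem of \cite[\S2]{KL}, it has basis $\psi_t\otimes1$ for $t\in\Std(w)$. The dot $y_k$ acts triangularly with respect to the number of crossings, with diagonal entries $t_k$. Distinct plays are distinct sequences, so $M=\bigoplus_wM_w$ has a basis of joint eigenvectors $m_t\in e(\bi(t))M$ with $y_km_t=t_km_t$.

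Suppose that $t_r\ne t_{r+1}$. Let $\varphi_r$ be $\psi_r$ if the two colours differ, and $1+\psi_r(y_r-y_{r+1})$ if they agree. Then $\varphi_r$ interchanges $y_r$ and $y_{r+1}$, and $\varphi_r^2$ acts on $m_t$ by $1$ or $\pm(t_r-t_{r+1})$. So $\varphi_rm_t$ is a nonzero multiple of $m_{s_rt}$. Polynomials in the dots project onto each $\C m_t$. Therefore $R$ maps onto $\prod_w\operatorname{End}(M_w)$, and the annihilator of $M$ has codimension $D$.

The top-degree components of the elements of this annihilator span a graded ideal of $R$. It also has codimension $D$, because the grading of $R$ is bounded below. It remains to see that this ideal contains the defining relations of $\JT$. If $i_1$ is not a starting site, then $e(\bi)$ kills $M$. If $i_k=\kappa_m<i_1,\dots,i_{k-1}$, then no particle after $m$ has moved before time $k$, and the particles before $m$ are above $\kappa_m$. So $t_k=m$ in every play with colours $\bi$. Thus $(y_k-m)e(\bi)$ kills $M$, and its top-degree component is $y_ke(\bi)$.
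\end{proof}

\section{Lollipop systems and nil-Koszulity}\label{sec:nil}

\subsection{Triangular bases}
Let $I$ be a lower ideal in a Coxeter group. Let $A=\bigoplus1^iA1^j$ be a graded algebra with orthogonal idempotents $1^i$, called local units, and with a graded anti-involution $\dagger$ fixing them. We use a special case of the definition in \cite{Br}. A \emph{triangular basis} consists of distinct local units $e^w$ and sets $X_w\subset\bigcup_i1^iAe^w$ of homogeneous elements, for $w\in I$, such that:
\begin{itemize}
\item the products $xy^\dagger$, with $w\in I$ and $x,y\in X_w$, form a basis of $A$;
\item $X_u\cap e^wA$ is empty unless $u\le w$, and equals $\{e^w\}$ if $u=w$.
\end{itemize}

Put $A_{<w}=\sum_{u<w}Ae^uA$. The axioms give $Ae^w\subseteq\C X_w+A_{<w}$, and hence $Ae^wA\subseteq\C X_wX_w^\dagger+A_{<w}$. By induction, for any lower ideal $I'\subseteq I$, the ideal $\sum_{u\in I'}Ae^uA$ is spanned by the basis elements labelled by $I'$. So the basis is cellular for the reversed Bruhat order. The cell module
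\[
\Delta_w=Ae^w/A_{<w}e^w
\]
has basis $X_w$, and is generated by the image $v_w$ of $e^w$. The ideals $\sum_{\ell(u)\le k}Ae^uA$ filter $A$ with layers $\bigoplus_{\ell(u)=k}\Delta_u\otimes\Delta_u^\dagger$. Every cell contains an idempotent, so $A$ is quasi-hereditary when it is finite-dimensional \cite[Remark 3.10]{GL}.

Following \cite[\S4.3]{Zh}, $A$ is \emph{nil-Koszul} if it has a Koszul subalgebra $A^-$, the \emph{nilalgebra}, such that $A\otimes^{\mathrm L}_{A^-}\C e^w\simeq\Delta_w$ for all $w\in I$.

\subsection{Lollipop systems}
\begin{definition}
Let $A$ have a triangular basis. Let $\CX$ be a set of words with products in $I$, closed under deleting letters. A \emph{lollipop system} consists of distinct local units $e_\ux$ for $\ux\in\CX$, and of a degree one \emph{lollipop} $\rho_j\in e_\ux Ae_{\ux\sm j}$ for each letter $j$ of each $\ux$. Each $e^w$ must equal $e_\uw$ for a reduced word $\uw\in\CX$ with product $w$. We require the following.
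\begin{itemize}
\item[(L1)] Lollipops at different letters commute, so each set $K$ of letters of $\ux$ gives a monomial $\rho_K\in e_\ux Ae_{\ux\sm K}$. For fixed $\ux$ these monomials are linearly independent.
\item[(L2)] Each $e_\ux\Delta_u$ has a basis $b_\ba$ indexed by the subexpressions of $\ux$ with product $u$. If the letter $j$ has type $U_0$ in $\ba$, then $b_\ba=\rho_jb_{\ba\sm j}$.
\item[(L3)] There is a module $L$ with $\dim e_\varnothing L=1$ and $e_\ux L=0$ for all nonempty $\ux\in\CX$.
\end{itemize}
\end{definition}

Put $z_\ux=\rho_Kv_1\in e_\ux\Delta_1$, where $K$ is the set of all letters of $\ux$. In the subexpression $0\cdots0$ every letter has type $U_0$, so $z_\ux\neq0$ by (L2).

For a module $M$, the spaces $e_{\ux\sm K}M$ and the lollipops form a commutative cube. Let $T_\ux(M)$ be its total complex, with $e_{\ux\sm K}M$ in homological degree $|K|$. It is an exact functor of $M$.

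\begin{lemma}\label{lem:cube}
The complex $T_\uw(\Delta_u)$ is acyclic if $u\ne w$. If $u=w$, its homology is the line $e^w\Delta_w$ in degree $0$.
\end{lemma}
\begin{proof}
Let $k=\ell(w)$. For $0\le p\le k$ and $K\subseteq\{p+1,\dots,k\}$, let $Q_p(K)$ be the quotient of $e_{\uw\sm K}\Delta_u$ by the images of $\rho_1,\dots,\rho_p$. For fixed $p$ these spaces form a commutative cube $Q_p$ of dimension $k-p$. We claim that $Q_p(K)$ has as a basis the $b_\ba$ for which $\ba$ begins with $p$ ones. For $p=0$ this is (L2).

Assume the claim for $p$, and let $p+1\notin K$. The first $p+1$ letters of $\uw$ form a reduced word, so a zero that follows $p$ ones has type $U_0$. Hence
\[
\rho_{p+1}\colon Q_p(K\cup\{p+1\})\to Q_p(K),\qquad b_{1^p\ba'}\mapsto b_{1^p0\ba'} .
\]
This map is injective, and its cokernel $Q_{p+1}(K)$ has the claimed basis. It also follows that the total complexes of $Q_p$ and $Q_{p+1}$ are quasi-isomorphic. Finally, $Q_k$ is spanned by $b_{1\cdots1}$ if $u=w$, and is zero otherwise.
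\end{proof}

\subsection{Nil-Koszulity}
Let $A^+$ be the subalgebra spanned by the monomials $\rho_K$ and the local units. Put $A^-=(A^+)^\dagger$.

\begin{theorem}\label{thm:nil}
An algebra with a lollipop system is nil-Koszul, with nilalgebra $A^-$.
\end{theorem}
\begin{proof}
The complex $T_\ux(A^+)$ consists of the projective right $A^+$-modules $e_{\ux\sm K}A^+$, and its maps have degree one. By (L1) it has a basis indexed by pairs $(K,K')$ of disjoint sets of letters, namely $\rho_{K'}\in e_{\ux\sm K}A^+$. The differential moves one letter from $K$ to $K'$. For fixed $K\cup K'$ we get a cube of identity maps, which is acyclic unless $K\cup K'=\varnothing$. So $T_\ux(A^+)$ is a linear projective resolution of $\C e_\ux$. The simple modules at the other local units are projective. Hence $A^+$ and $A^-$ are Koszul.

It follows that $\C e^w\otimes^{\mathrm L}_{A^+}A=T_\uw(A)$. This complex has a finite filtration whose layers are sums of the complexes $T_\uw(\Delta_u)\otimes\Delta_u^\dagger$. By Lemma \ref{lem:cube}, its homology is $\Delta_w^\dagger$ in degree $0$. Now apply $\dagger$.
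\end{proof}

\section{Nil-Koszulity of the Jacobi--Trudi algebra}\label{sec:JTlol}

By Proposition \ref{prop:basis} and Lemma \ref{lem:rows}, the sets $X_w=\{\psi_te^w:t\in\Std(w)\}$ give $\JT$ a triangular basis with $I=W_\lambda$. So $\JT$ is graded cellular and quasi-hereditary, and $e(\bi)\Delta_w$ has a basis indexed by the plays of shape $w$ with colours $\bi$.

\begin{lemma}\label{lem:cell}
The vector $v_w$ is killed by the dots, and by $\psi_r$ whenever $r$ and $r+1$ lie in one row of $t^w$. For each $t\in\Std(w)$, choose any tight diagram $D_t$ with the same permutation as $\psi_t$. Then the vectors $D_tv_w$ form a basis of $\Delta_w$.
\end{lemma}
\begin{proof}
The dots have positive degree and preserve the line $e^w\Delta_w$, so they kill it. Next take a play of shape $w$ whose colours are obtained from $\bi^w$ by permuting within rows. By induction on $m$, the steps in row $m$ are all made by particle $m$. Indeed, the particles before it have finished, and those after it cannot start, since these colours are at least $\kappa_m$. So the colours of each row are in increasing order. Hence $e(s_r\bi^w)\Delta_w=0$, and $\psi_rv_w=0$.

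Now apply any diagram to $v_w$, and work modulo diagrams with fewer close crossings. By Lemma \ref{lem:tight}, the result is zero unless the diagram is dotless and tight. If its permutation does not preserve the order within each row, we may redraw it with a crossing inside a row at the bottom, and again get zero. Otherwise we get some $D_tv_w$. So these vectors span, and their number is $\dim\Delta_w$.
\end{proof}

Let $\CX$ be the set of all subsets of $B$, with preferred words $\uw=J(w)$. Put $\bi_J=\bi^w$ if $J=J(w)$, and $\bi_J=\bj_J$ otherwise. By Lemma \ref{lem:mild}, the conclusions of Lemma \ref{lem:columns} hold for $\bi_J$. Define
\[
e_J=e(\bi_J),\qquad \rho_\gamma=\psi(\bi_J,\bi_{J\sm\gamma})\quad(\gamma\in J).
\]

\begin{proposition}\label{prop:JTlol}
This is a lollipop system for $\JT$, and the module $L$ restricts to $\Sigma_\lambda$.
\end{proposition}
\begin{proof}
Deleting $\gamma$ from $J$ changes the relative order of only one pair of close boxes, namely $\gamma$ and $\gamma^\uparrow$. So $\rho_\gamma$ has degree one. Products of lollipops are tight, so they commute, and $\rho_K=\psi(\bi_J,\bi_{J\sm K})$.

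For (L2), let $\ba$ be a subexpression of $J$ with product $u$. If it has no letter of type $U_0$, put $b_\ba=\psi_tv_u$, where $t$ is its play. In general put $b_\ba=\rho_Kb_{\ba\sm K}$, where $K$ is the set of its letters of type $U_0$. By Lemma \ref{lem:cell}, it suffices to show the following. If $\gamma$ has type $U_0$ and $D$ is a tight diagram for the play of $\ba\sm\gamma$, then $\rho_\gamma D$ is a tight diagram for the play of $\ba$.

By Lemma \ref{lem:columns}, the two plays assign the same particle to each box, so $\rho_\gamma D$ has the right permutation. The strand of $\gamma^\uparrow$ is to the left of that of $\gamma$ at the top of $D$. It is also to the left at the bottom, because its particle has the smaller number. So these strands do not cross in $D$, and $\rho_\gamma D$ is tight.

To finish (L1), note that $\rho_Kz_{J\sm K}=z_J\ne0$, and that distinct $K$ give distinct idempotents $e_{J\sm K}$.

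For (L3), let $x_k$ act on $L=\Sigma_\lambda$ by $\delta+\sum_{j<k}(j\ k)$. By Young's seminormal form, $L$ has a basis of joint eigenvectors, one for each standard Young tableau of shape $\lambda$, whose eigenvalues are its content sequence. By \eqref{eq:BK}, $L$ is an $R^\omega$-module killed by the dots, and hence an $\JT$-module. Letting particle $r$ perform row $r$ of such a tableau gives a play without collisions. So $e_JL=0$ for $J\neq\varnothing$, while $e_\varnothing L=e^1L$ is a line.
\end{proof}

With Theorem \ref{thm:nil}, this proves Theorem A(1). The span of the $\rho_K$ is the incidence algebra of the lattice of subsets of $B$.

\section{(Cyclotomic) Soergel calculus}\label{sec:Soergel}

Let $I$ be a lower ideal in any Coxeter group $W$, with a preferred reduced word $\uw$ for each $w\in I$. Let $\CX$ consist of all subwords of reduced words for elements of $I$. Take the diagrammatic category of \cite{EW} for a balanced realization over $\C$, such as the geometric one, with polynomial ring $P$. As in \cite[\S6]{Zh}, put
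\[
\CS=\bigoplus_{\ux,\uy\in\CX}\C\otimes_P\operatorname{Hom}(\ux,\uy).
\]
Thus a diagram with a barbell in its leftmost region is zero.

Each subexpression $\ba$ of $\ux$ with product $w$ has a light leaf $\mathrm{LL}_\ba\colon\ux\to\uw$. It is built letter by letter, using choices of rex moves, and at a letter of type $U_0$ one simply ends the strand in a dot. Its degree is at most the number of letters of type $U_0$. For any choices, the double leaves $\mathrm{LL}_\ba^\dagger\mathrm{LL}_{\ba'}$, with $\ba$ and $\ba'$ of equal product, form a basis of each Hom space as a left $P$-module \cite[\S6]{EW}.

Let $e_\ux$ be the identity of $\ux$. Let $\rho_j$ be the diagram in which the $j$th strand hangs from the top and ends in a dot, while the other strands are vertical. Then $\rho_j^\dagger$ is the right-side-up lollipop of \cite{Zh}.

\begin{proposition}\label{prop:Slol}
This is a lollipop system for $\CS$.
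\end{proposition}
\begin{proof}
Choose light leaves for the subexpressions without letters of type $U_0$, taking the identity for the subexpression $1\cdots1$ of $\uw$. Obtain all the others by adding dotted strands at the letters of type $U_0$. The elements $\mathrm{LL}_\ba^\dagger$ then give a triangular basis, and their images in the cell modules satisfy (L2).

Lollipops commute by isotopy. For sets $K,K'$ of letters of $\ux$, consider $\rho_{K''}^\dagger\rho_K$, where $K''$ is the complement of $K'$. If $K=K'$, each strand has exactly one dot, so this is a double leaf and is nonzero. If the first letter at which $K$ and $K'$ differ lies in $K$, that letter gives a barbell with no through strand to its left, so the product is zero. This triangularity in the lexicographic order proves (L1).

For (L3), count a polynomial of positive degree as a nonempty diagram. Every term of every defining relation of $\CS$ is then a nonempty diagram. So there is a one-dimensional module $L$ on which the empty diagram acts by $1$ and all other diagrams act by $0$.
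\end{proof}

By Theorem \ref{thm:nil}, $\CS$ is nil-Koszul, and its nilalgebra is generated by the lollipops.

\section{BGG resolutions}\label{sec:BGG}

Let $A$ be any algebra with a lollipop system, and put $C_k=\bigoplus_{w\in I,\ \ell(w)=k}\Delta_w$.

\begin{theorem}\label{thm:BGG}
There is an exact sequence $\cdots\to C_1\to C_0\to L\to0$.
\end{theorem}
\begin{proof}
Write $H_i^w(M)$ for the homology of $T_\uw(M)$. We first observe that
\begin{equation}\label{eq:bottom}
\text{if $e^uM=0$ for all $u<w$, then $T_\uw(M)$ is $e^wM$, placed in degree $0$.}
\end{equation}
Indeed, let $\ux$ be a proper subword of $\uw$. By (L2), $e_\ux\Delta_u\neq0$ forces $u<w$. Expanding $e_\ux$ in the triangular basis gives $e_\ux\in A_{<w}$, so $e_\ux M=0$.

We construct modules $Z_0=L$ and exact sequences $0\to Z_{k+1}\to C_k\to Z_k\to0$ such that
\begin{equation}\label{eq:syz}
\dim H_i^w(Z_k)=\begin{cases}1&\text{if }\ell(w)=k+i,\\0&\text{otherwise,}\end{cases}\qquad\text{for all $w\in I$ and $i\ge0$.}
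\end{equation}
For $k=0$ this follows from (L3). Assume it for $k$. By \eqref{eq:bottom} and induction on length, $e^wZ_k$ is zero for $\ell(w)<k$ and is a line for $\ell(w)=k$. In the latter case $A_{<w}$ kills $Z_k$, so there is a map $\Delta_w\to Z_k$ sending $v_w$ to a generator of that line. Let $d\colon C_k\to Z_k$ be the sum of these maps.

By Lemma \ref{lem:cube} and \eqref{eq:syz}, $H_0^w(d)$ is an isomorphism for every $w$. Since $H_0^w$ is right exact, it vanishes on the cokernel of $d$. By \eqref{eq:bottom} and induction, every $e^w$ kills this cokernel, which is therefore zero. Let $Z_{k+1}=\ker d$. Lemma \ref{lem:cube} also gives $H_i^w(C_k)=0$ for $i>0$. The long exact sequence now yields $H_i^w(Z_{k+1})\cong H_{i+1}^w(Z_k)$ for all $i\ge0$, which is \eqref{eq:syz} for $k+1$.
\end{proof}

In both of our algebras $L$ is simple, so it is the simple quotient $L_1$ of $\Delta_1$. Write $d_{w\to u}\colon\Delta_w\to\Delta_u$ for the components of $d$. They vanish unless $u\lessdot w$, because otherwise $e^w\Delta_u=0$.

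\subsection{The Koszul perspective on BGG}
\begin{proposition}\label{prop:koszul}
There are unique elements $g_\ux\in e_\ux C_k$, for the words $\ux\in\CX$ of each length $k$, such that $g_\varnothing=v_1$ and, for $k\ge1$,
\begin{equation}\label{eq:koszul}
d\,g_\ux=\sum_{j=1}^k(-1)^{j-1}\rho_j\,g_{\ux\sm j}.
\end{equation}
If $\ux$ is not reduced, then $g_\ux=0$. If $\ux$ is reduced with product $w$, then $g_\ux$ spans the line $e_\ux\Delta_w$, and some composite $\Delta_w\to\Delta_1$ of components of $d$ sends $g_\ux$ to $z_\ux$.
\end{proposition}
\begin{proof}
Induct on $k$. The right side of \eqref{eq:koszul} is a cycle: for $k=1$ because $e_\ux L=0$, and for $k>1$ because lollipops commute. So it has a preimage in $e_\ux C_k$. This preimage is unique, since $e_\ux C_{k+1}=0$ by (L2). Again by (L2), $e_\ux C_k$ is zero if $\ux$ is not reduced, and is the line $e_\ux\Delta_w$ otherwise.

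If $\ux$ is reduced, the nonzero terms of \eqref{eq:koszul} lie in different summands of $C_{k-1}$. So one component of $d$ sends $g_\ux$ to $\rho_1g_{\ux\sm1}$. Iterating, we reach $z_\ux\ne0$.
\end{proof}

Rescale the summands of the resolution so that $g_\uw=v_w$ for all $w$.

The Koszul dual of $L$ is $\mathcal K(L)=\operatorname{Tor}^{A^+}(A^+_0,L)$. By the proof of Theorem \ref{thm:nil}, $e_\ux\mathcal K(L)$ is the homology of $T_\ux(L)$. This is a line in degree $k$, spanned by the antisymmetrized product $\xi_\ux$ of the $k$ lollipops of $\ux$. Splitting off one lollipop with the comultiplication sends $\xi_\ux$ to $\sum_j(-1)^{j-1}\rho_j\otimes\xi_{\ux\sm j}$. Identify $g_\uw$ with $v_w\otimes\xi_\uw$. Then \eqref{eq:koszul} says that the resolution is $\bigoplus_w\Delta_w\otimes e^w\mathcal K(L)$, with the differential given by this comultiplication. This completes the proof of Theorem B.

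The words $\uw\sm j$ in \eqref{eq:koszul} need not be preferred, and we now account for this. Define signs $\sigma$ on reduced words and $\epsilon$ on covers, by induction on length, through
\begin{equation}\label{eq:rec}
\sigma(\varnothing)=1,\qquad \epsilon(w,u)=(-1)^{j-1}\sigma(\uw\sm j),\qquad \sigma(\ux)=\epsilon(w,w')\,\sigma(\ux\sm1).
\end{equation}
Here $\uw\sm j$ has product $u$, while $\ux$ and $\ux\sm1$ have products $w$ and $w'$. Lemma \ref{lem:sign} will show that this agrees with \eqref{eq:sign}. By Proposition \ref{prop:koszul}, there is a map $\iota_w\colon\Delta_w\to\Delta_1$ with $\iota_w(v_w)=z_\uw$.

\begin{proposition}\label{prop:maps}
We have $\iota_u\,d_{w\to u}=\epsilon(w,u)\,\iota_w$, and $\iota_w(g_\ux)=\sigma(\ux)z_\ux$ for every reduced $\ux\in\CX$ with product $w$. Consequently, if $u\lessdot w$ and $a\in e^wAe^u$ satisfies $az_\uu=z_\uw$, then $d_{w\to u}$ is right multiplication by $\epsilon(w,u)a$.
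\end{proposition}
\begin{proof}
Induct on $\ell(w)$, the case $w=1$ being clear. By \eqref{eq:koszul},
\[
\iota_ud_{w\to u}(v_w)=(-1)^{j-1}\rho_j\,\iota_u(g_{\uw\sm j})=(-1)^{j-1}\sigma(\uw\sm j)\,z_\uw=\epsilon(w,u)\,\iota_w(v_w).
\]
Since $v_w$ generates $\Delta_w$, this is the first identity. Applying it to $g_\ux$ with $u=w'$ gives
\[
\epsilon(w,w')\,\iota_w(g_\ux)=\rho_1\iota_{w'}(g_{\ux\sm1})=\sigma(\ux\sm1)\,z_\ux,
\]
which is the second. Finally, $d_{w\to u}(v_w)$ and $\epsilon(w,u)av_u$ both lie in the line $e^w\Delta_u$, and they have the same nonzero image under $\iota_u$.
\end{proof}

\subsection{The differentials over Soergel}
\begin{lemma}\label{lem:sign}
A braid move of length $m$ multiplies $\sigma$ by $(-1)^{m-1}$. Hence \eqref{eq:sign} holds.
\end{lemma}
\begin{proof}
The recursion \eqref{eq:rec} depends only on the labels of the preferred words. So we may compute in $\CS$, where $\CX$ contains all reduced words for elements of $I$. Let $\ux$ and $\ux\sm j$ be reduced, with products $w$ and $u$. Applying $\iota_u$ to the $u$-component of \eqref{eq:koszul} gives
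\[
\epsilon(w,u)\,\sigma(\ux)=(-1)^{j-1}\sigma(\ux\sm j).
\]
Let $\ux'$ differ from $\ux$ by a braid move of length $m$. If the move does not involve the first letter, take $j=1$ for both words and induct. If it does, then $\ux\sm1=\ux'\sm m$, and the displayed identity gives $\sigma(\ux')=(-1)^{m-1}\sigma(\ux)$. Lastly, \eqref{eq:rec} gives $\sigma(\uu)=1$ for each preferred word.
\end{proof}

\begin{theorem}\label{thm:Smaps}
Over $\CS$, the map $d_{w\to u}$ is right multiplication by $\epsilon(w,u)\rho_jf$, where $f$ is any rex move from $\uu$ to $\uw\sm j$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:maps}, it suffices to show that $fz_\ux=z_{\ux'}$ for a rex move $f\colon\ux\to\ux'$ between reduced words of length $k$. In $e_{\ux'}\Delta_1=e_{\ux'}\CS e_\varnothing$, the only light leaf of degree $k$ is $z_{\ux'}$. So $fz_\ux=c\,z_{\ux'}$ for a scalar $c$. Turn this equation upside down and pass to Soergel bimodules. There, dots and rex moves send $1\otimes\cdots\otimes1$ to $1\otimes\cdots\otimes1$ \cite[\S5]{EW}. Evaluating on this tensor, modulo polynomials of positive degree, gives $c=1$.
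\end{proof}

This proves Theorem A(4). When no rex move is needed, the sign is the $(-1)^{j-1}$ of \cite[\S7.3]{Zh}.

\subsection{The differentials over KLR}\label{sec:KLRmaps}
Let $u\lessdot w$ in $W_\lambda$. By \cite[Lemma 2.1.4]{BB}, there are rows $a<b$ such that $\beta^u$ is obtained from $\beta^w$ by interchanging $p=\beta^w_a$ and $q=\beta^w_b$. Moreover $p<q$, and no row $m$ with $a<m<b$ has $p<\beta^w_m<q$. Let $\psi_u^w$ be the reduced diagram from $\bi^u$ to $\bi^w$ that carries the block $p,p+1,\dots,q-1$ from the end of row $a$ to the end of row $b$. Let $\nu$ be its number of crossings of equal colours.

\begin{theorem}\label{thm:JTmaps}
Over $\JT$, the map $d_{w\to u}$ is right multiplication by $\epsilon(w,u)(-1)^\nu\psi_u^w$.
\end{theorem}
\begin{proof}
Put $z(\bi)=\psi(\bi,\bi^1)v_1$, so that $z_\uw=z(\bi^w)$. The dots kill $z(\bi)$ by Lemma \ref{lem:cell}. For playable $\bi$ we have three rules:
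\begin{itemize}
\item[(i)] if $i_{r+1}\notin\{i_r,i_r+1\}$, then $\psi_rz(\bi)=z(s_r\bi)$;
\item[(ii)] if $i_{r+1}=i_r+1$, then $\psi_rz(\bi)=0$;
\item[(iii)] if $(i_r,i_{r+1},i_{r+2})=(c,c,c+1)$ and $\bi'=s_{r+1}\bi$ is playable, then $\psi_{r+1}\psi_rz(\bi)=-z(\bi')$.
\end{itemize}

For (i), we need $\psi_r\psi(\bi,\bi^1)$ to be tight. This is clear unless $(i_r,i_{r+1})=(c,c-1)$. In that case, say step $r$ is the $m$th departure from the site $c$. It follows at least $m-n_c$ arrivals in $\bi$, and exactly $m-n_c$ in $\bi^1$, which has no collisions. So the arrival at step $r+1$ also follows it in $\bi^1$, and the two strands have not yet crossed.

For (ii), if $s_r\bi$ is not playable, then $e(s_r\bi)\Delta_1=0$. Otherwise (i) gives $\psi_rz(\bi)=\psi_r^2z(s_r\bi)$, which vanishes because $\psi_r^2$ is a difference of dots.

For (iii), use (i), \eqref{eq:braid} and (ii) in turn:
\[
\psi_{r+1}\psi_rz(\bi)=\psi_{r+1}\psi_r\psi_{r+1}z(\bi')=(\psi_r\psi_{r+1}\psi_r-1)z(\bi')=-z(\bi').
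\]

Now apply $\psi_u^w$ to $z(\bi^u)$, moving the strands of the block one at a time, starting with $q-1$. Each intermediate sequence is a shuffle of the rows of $\bi^u$, so it is playable. Consider a moving strand of colour $c$, with $p\le c<q$. Row $b$, and each intermediate row $m$ with $\beta^w_m<p$, contains only colours less than $c$, so (i) applies. An intermediate row with $\beta^w_m>q$ contains the consecutive colours $c,c+1$. The strand passes these two by (iii), and the rest of the row by (i). Hence $\psi_u^wz_\uu=(-1)^\nu z_\uw$, and Proposition \ref{prop:maps} applies.
\end{proof}

With Theorem \ref{thm:BGG}, this proves Theorem A(2).

\subsection{Restriction to $S_n$}
By Lemma \ref{lem:cell} and \eqref{eq:BK}, each $x_k$ acts on $v_w$ by a scalar, and $s_rv_w=v_w$ whenever $r$ and $r+1$ lie in one row of $t^w$. So $\Delta_w=\C S_nv_w$ is a quotient of $E_{w\circ\lambda}$. Both have dimension $|\Std(w)|$, so they are isomorphic. By Proposition \ref{prop:JTlol}, $L_1$ restricts to $\Sigma_\lambda$. The resolution therefore restricts to
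\[
0\to E_{w_\lambda\circ\lambda}\to\cdots\to\bigoplus_{w\in W_\lambda,\ \ell(w)=k}E_{w\circ\lambda}\to\cdots\to E_\lambda\to\Sigma_\lambda\to0 .
\]
Since $h_{w\circ\lambda}=0$ for $w\notin W_\lambda$, taking Frobenius characters gives the Jacobi--Trudi formula. This proves Theorem A(3) and completes the proof.

\section{Further questions}
Sections \ref{sec:nil} and \ref{sec:BGG} use very little about the algebra. It would be interesting to know whether a variant of (L2), with some subexpressions forbidden, covers the anti-spherical categories of \cite{BHN} and the KLR algebras of affine type in \cite{BNS}, and whether those algebras are nil-Koszul.

\end{document}
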